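\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Lead}{Lead}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pU}{\mathsf{U}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\Reduce}{\textnormal{\textsc{Reduce}}}
\SetKwProg{myproc}{procedure}{}{}
\SetArgSty{textnormal}

\title{Single-Exponential Kernels for Coverage under an $\ell$-Matchoid:\\ Upper and Lower Bounds}
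\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering $z$ points with sets that must be feasible in an $\ell$-matchoid, when both the matroids and the coverage function are given by oracles. Huang and Ward gave a streaming kernel whose size is $2^{\cO(z^2)}$ for fixed $\ell$. We give a deterministic streaming kernel of size $(\ell!+1)^{z+o(z)}$. For a single matroid the size is $\cO(z^22^z)$, and the memory used is optimal up to a polynomial factor. The same bounds hold for weighted coverage functions given explicitly. One ingredient is an improved bound on joint $k$-representative sets, from $\cO(\ell^{(k-1)\ell})$ to $(\ell!)^{k+o(k)}$ for fixed $\ell\ge2$.

We also prove that exponential size is necessary even for the cardinality objective. Deciding in one pass whether $\ell\ge2$ matroids have a common independent set of size $k$ takes $2^{\Omega(k\ell)}$ bits. For fixed $\ell\ge3$, a polynomial-time algorithm that shrinks the ground set while preserving the optimum must keep $2^{\Omega(k\ell)}$ elements. For kernels of this kind, this gives a negative answer to the question of Huang, Kakimura, Kobayashi and Terao on polynomial kernels for $\ell$-matroid intersection.
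\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ \emph{elements}, and let each $e\in X$ cover a set $\pP(e)$ of \emph{points} from a universe $\pU$. For $S\subseteq X$ write $\pP(S)=\bigcup_{e\in S}\pP(e)$. The associated unweighted coverage function is $f(S)=|\pP(S)|$. An \emph{$\ell$-matchoid} $\cM$ consists of matroids $M_i=(X_i,\cI_i)$, $1\le i\le s$, such that $X_i\subseteq X$ and no element belongs to more than $\ell$ of the $X_i$. A set $S$ is \emph{feasible} if $S\cap X_i\in\cI_i$ for every $i$. In \textsc{Maximum $(\cM,z)$-Coverage} we look for a feasible set that covers $z$ points. In the weighted version, we maximize the weight of the $z$ heaviest covered points. Special cases include $\ell$-matroid intersection, $\ell$-set packing and partial set cover.

Huang and Ward~\cite{HW} showed that this problem is fixed-parameter tractable in $\ell$ and $z$ for arbitrary matroids given by independence oracles. Their algorithms make one pass over $X$ and output a \emph{kernel}, that is, a small subset of $X$ containing an optimal solution. Their main theorem does this when $f$ too is available only through an oracle. The size of that kernel is exponential in $z^2$, and even their kernel for linear objectives is exponential in the solution size $k$. We determine, for every fixed $\ell$, the correct order of the exponent for one-pass algorithms.

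\subsection{Our Contributions}

Our upper bounds are listed in Table~\ref{tab:upper} and our lower bounds in Table~\ref{tab:lower}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcllc}
\toprule
Objective & $\ell$ & Huang and Ward~\cite{HW} & This paper & Theorem\\
\midrule
Unweighted coverage (oracle) & $1$ & $\cO(2^{(z-1)^2}z^{2z+1})$ & $\cO(z^22^z)$ & \ref{thm:main}\\
Unweighted coverage (oracle) & $\ge2$ & $\cO(2^{(z-1)^2}\ell^{z(z-1)\ell}z^{z+1})$ & $(\ell!+1)^{z+o(z)}$ & \ref{thm:main}\\
Weighted coverage (explicit) & $1$ & $\cO(z(4e)^z)$, randomized & $\cO(z^22^z)$ & \ref{thm:main}\\
Weighted coverage (explicit) & $\ge2$ & $\cO((4e)^z\ell^{(z-1)\ell})$, randomized & $(\ell!+1)^{z+o(z)}$ & \ref{thm:main}\\
Linear & $\ge2$ & $\cO(\ell^{(k-1)\ell})$ & $(\ell!)^{k+o(k)}$ & \ref{thm:linear}\\
\bottomrule
\end{tabular}
\caption{Kernel sizes, in elements. The $o(\cdot)$ terms are for fixed $\ell$; the theorems give bounds valid for all $\ell$. All our algorithms are deterministic. The deterministic weighted kernel of~\cite{HW} has size $2^{\cO(z)}\ell^{(z-1)\ell}\log^2|\pU|$.}
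\label{tab:upper}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcllc}
\toprule
Objective & $\ell$ & Resource & Lower bound & Theorem\\
\midrule
Unweighted coverage & $1$ & bits in one pass & $\Omega(2^z/\sqrt z)$ & \ref{thm:stream-lb}\\
Cardinality ($z=k$) & $\ge2$ & bits in one pass & $2^{\Omega(k\ell)}$ & \ref{thm:stream-lb}\\
Cardinality ($z=k$) & $\ge3$, fixed & size of a polynomial-time kernel & $2^{\Omega(k\ell)}$ & \ref{thm:kernel-lb}\\
\bottomrule
\end{tabular}
\caption{Lower bounds. They are unconditional and apply to randomized algorithms.}
\label{tab:lower}
\end{table}

Our main result, Theorem~\ref{thm:main}, reduces the exponent in the value oracle model from quadratic to linear in $z$. Its kernel is also exponentially smaller than those previously obtained with explicit access to the points. For example, when $\ell=2$ it has $3^{z+o(z)}$ elements, whereas the earlier bound was $\cO(4^z)$ even for $f(S)=|S|$.

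The base $\ell!+1$ comes from a new bound on the joint representative sets of~\cite{HW}. These are found by a search tree with about $\ell^{k\ell}$ nodes. We show that, after a natural pruning, only $(\ell!)^{k+o(k)}$ distinct elements can occur in the tree.

For fixed $\ell$, kernels of size polynomial in $k$ are known for linear matroids and for several other classes. Huang, Kakimura, Kobayashi and Terao~\cite{HKKT} state as open whether they exist for general matroids. We show that they do not. The proof rests on a pair of matroids of rank $\cO(\log m)$ in which any one of $m$ given elements can be made the only one that extends some common independent set.

Our results have two limitations. First, for $\ell\ge2$ we do not determine the base of the exponential, which lies between $2^{\Omega(\ell)}$ and $\ell!+1$. Second, Theorem~\ref{thm:kernel-lb} concerns kernels that are subsets of the ground set, as are those of~\cite{HW,HKKT}. It does not cover compression into a different instance.

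\subsection{Related Work}

For linear matroids, representative families~\cite{Marx,FLPS} give kernels for $\ell$-matroid intersection with $\cO(k^\ell)$ elements. The recent work~\cite{HKKT} allows one arbitrary matroid. It obtains polynomial kernels when the others are simple partition, graphic, cographic or transversal matroids, and quasi-polynomial kernels when they are laminar. For two or more arbitrary matroids, and for exact coverage in the value oracle model, the bounds of~\cite{HW} are the best we know of. Coverage has also been studied with other parameters, such as the largest set size~\cite{MTV} and, for approximate kernels, the frequency of the points~\cite{Sellier}. Doron-Arad, Kulik and Shachnai~\cite{DKS} proved that oracle $3$-matroid intersection needs time $2^{\Omega(k\log k)}$. That bound is compatible with a polynomial kernel.

We use several existing ideas. Lemma~\ref{lem:search} is essentially the \textsc{Guess} procedure of~\cite{HW}. The sampling step in Theorem~\ref{thm:ladder} is a version of the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Random two-colorings are standard in parameterized algorithms~\cite{CCC,FLPS} and in set-pair inequalities~\cite{Tuza}, and both~\cite{HW} and~\cite{HKKT} run a matroid routine after a random coloring. Chakrabarty and Z.~Huang~\cite{CH} showed that coverage functions can be reconstructed from value queries, and Lemma~\ref{lem:oracle} is an incremental form of this fact. Lemma~\ref{lem:matroid} follows the uncrossing method of Balcan and Harvey~\cite{BH}, with constraints on intersections of sets where they use unions. We apply it to a random Ramsey coloring in the manner of Erd\H{o}s~\cite{Erdos}. Finally, hiding a solution in a paving matroid goes back to~\cite{Lovasz,JK}, and combining this with a grid is from~\cite{DKS}.

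\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, $S+e=S\cup\{e\}$ and $S-e=S\setminus\{e\}$. The rank and span functions of $M_i$ are $\rank_i$ and $\spa_i$. We discard loops. We may also assume that every element lies in some $X_i$, by placing those that do not in a free matroid. In a stream, each element arrives with the indices of the $X_i$ containing it, and the oracles may be queried on stored elements.

Points have nonnegative weights $w$, all equal to $1$ in the unweighted case. For $\pA\subseteq\pU$, let $w_p(\pA)$ be the largest total weight of at most $p$ points of $\pA$. For $Y\subseteq X$ define
\[
\opt(Y)=\max\{w_z(\pP(S)) : S\subseteq Y\text{ feasible}\}.
\]
A \emph{kernel} is a set $R\subseteq X$ with $\opt(R)=\opt(X)$. In the unweighted case $w_z(\pP(S))=\min\{z,f(S)\}$, so a kernel contains a feasible set covering $z$ points whenever $X$ does.

Suppose instead that the elements have weights. Following~\cite{HW}, a set $R\subseteq T$ is a \emph{joint $k$-representative set} for $T\subseteq X$ if the following holds. For every feasible $B$ with $|B|\le k$ and every $b\in B\cap T$, there is $e\in R$, at least as heavy as $b$, such that $B-b+e$ is feasible.

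\section{Smaller Joint Representative Sets}

It is convenient to describe a partial solution only by the elements that it rules out.

\begin{definition}
A \emph{$q$-blocker} is a tuple $J=(J_1,\dots,J_s)$ with $J_i\subseteq X_i$, $|J_i|\le q$ and $\sum_i|J_i|\le q\ell$. It \emph{blocks} $e$ if $e\in\spa_i(J_i)$ for some $i$.

Let $T\subseteq X$ be linearly ordered. Then $\Lead_q(T)$ is the set of those $e\in T$ that are the first unblocked element of $T$ for some $q$-blocker. We let $L_\ell(q)$ be the largest size of $\Lead_q(T)$ over all $\ell$-matchoids and all ordered sets $T$.
\end{definition}

A feasible set $B$ with $|B|\le q$ defines the $q$-blocker $(B\cap X_i)_i$. An element $e$ is unblocked by it exactly when $e\notin B$ and $B+e$ is feasible. Blockers may use elements outside $T$, but we do not need these elements to compute $\Lead_q(T)$.

\begin{lemma}[after~\cite{HW}]\label{lem:search}
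Let $\Gamma=\sum_{j=0}^{q\ell}\ell^j$. Then $L_\ell(q)\le\Gamma$. Moreover, $\Lead_q(T)$ can be computed by a recursion of depth at most $q\ell$ that makes at most $\ell\,\Gamma|T|$ independence queries, all on subsets of $T$.
\end{lemma}
\begin{proof}
Start from $J=(\emptyset,\dots,\emptyset)$. At a node $J$, report the first element $e\in T$ not blocked by $J$, if there is one. For each $i$ with $e\in X_i$, recurse on the tuple obtained by adding $e$ to $J_i$, provided that it is a $q$-blocker. There are at most $\Gamma$ nodes. Every $J_i$ stays independent, so one query tests membership in its span. All reported elements lie in $\Lead_q(T)$.

Conversely, let $b$ be the first element of $T$ not blocked by a $q$-blocker $K$. Take a deepest node $J$ with $J_i\subseteq\spa_i(K_i)$ for all $i$. This node does not block $b$, so it reports either $b$ or an earlier element $e$. In the second case $e\in\spa_i(K_i)$ for some $i$. Add $e$ to $J_i$. Each component of the new tuple is an independent subset of the span of the corresponding component of $K$, and is therefore no larger than that component. So the new tuple is a $q$-blocker and a child of $J$, contrary to the choice of $J$.
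\end{proof}

This analysis pays a factor $\ell$ for each of $q\ell$ units of rank. To do better, we use up almost all the rank of one matroid at once, at a cost of about $\ell^q$. That matroid can then block only a negligible share of the elements, so the next one costs about $(\ell-1)^q$, and so on. The proof shows that every obstruction to this plan can be removed cheaply.

\begin{theorem}\label{thm:ladder}
For all $\ell,q\ge1$,
\[
L_\ell(q)\le(\ell!)^q\,(18q^2\ell)^{2\ell(\lceil\sqrt q\rceil+1)}.
\]
\end{theorem}
\begin{proof}
Put $d=\lceil\sqrt q\rceil$ and $\eta=1/(18q^2\ell)$. For each $b\in\Lead_q(T)$ fix a $q$-blocker for which $b$ is the first unblocked element, and let $F_i(b)$ be the span of its $i$th component. Thus $\bigcup_iF_i(b)$ contains every element of $T$ before $b$, but not $b$. Each $F_i(b)$ has rank at most $q$, and for a given $b$ at most $q\ell$ of them are nonempty.

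We shrink a nonempty set $S$, initially $\Lead_q(T)$, until $|S|=1$. Some indices $i$ are \emph{tracked}, initially none. A tracked index carries a set $C_i\subseteq X_i$ and an integer $a_i$. We write
\[
r_i(Y)=\rank_i(Y\cup C_i)-\rank_i(C_i),
\]
and for every tracked $i$ we maintain
\begin{equation}\label{eq:inv}
S\subseteq X_i,\qquad\text{and}\qquad C_i\subseteq F_i(b),\quad r_i(F_i(b)\cap S)\le a_i\quad\text{for all }b\in S.
\end{equation}
Shrinking $S$ preserves \eqref{eq:inv}. Since $S\ne\emptyset$, at most $\ell$ indices are ever tracked, and $a_i\ge0$. Also $r_i(\{x\})=1$ for every $x\in S$, because $\spa_i(C_i)\subseteq F_i(x)$ and $x\notin F_i(x)$.

Call a tracked index \emph{large} if $a_i>d$ and \emph{small} otherwise. While $|S|\ge2$, perform one of the following \emph{cheap} steps if possible.
\begin{enumerate}
\item If $i$ is untracked and $|S\cap X_i|\ge\eta|S|$, replace $S$ by $S\cap X_i$. Start tracking $i$, with $C_i=\emptyset$ and $a_i=q$.
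\item If $i$ is large and some $S'\subseteq S$ has $|S'|\ge\eta|S|$ and $r_i(S')\le a_i-d$, replace $S$ by $S'$ and decrease $a_i$ by $d$.
\item If $i$ is small and some $x\in S$ lies in $F_i(b)$ for at least $\eta|S|$ elements $b\in S$, keep only these $b$. Add $x$ to $C_i$ and decrease $a_i$ by $1$.
\end{enumerate}
Each step preserves \eqref{eq:inv} and keeps at least an $\eta$ fraction of $S$. For a given index the three steps occur at most $1$, $d$ and $d$ times, respectively. Hence there are at most $\ell(2d+1)$ cheap steps.

Suppose that no cheap step applies. Split $S$ into an initial segment $S_1$ and a final segment $S_2$, each of size at least $|S|/3$. Every pair $(x,b)\in S_1\times S_2$ has $x\in F_i(b)$ for some $i$. Since step~1 does not apply, untracked indices account for at most a $3q\ell\eta$ fraction of the pairs. Since step~3 does not apply, small indices account for at most a $3\ell\eta$ fraction. So the number $\lambda$ of large indices is positive, and some large $i$ accounts for at least a $(1-6q\ell\eta)/\lambda$ fraction. Fix this $i$, and put
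\[
u=a_i-d,\qquad \delta_b=|F_i(b)\cap S_1|/|S_1|\quad(b\in S_2).
\]

Choose $x_1,\dots,x_u\in S_1$ uniformly and independently. Say that $b\in S_2$ \emph{survives} if all $x_j$ lie in $F_i(b)$ and $r_i(\{x_1,\dots,x_u\})=u$. For $j\le u$, the set $S\cap\spa_i(C_i\cup\{x_1,\dots,x_{j-1}\})$ has $r_i$-value less than $u$. Since step~2 does not apply, this set has fewer than $\eta|S|\le3\eta|S_1|$ elements. Therefore $b$ survives with probability at least $\max\{\delta_b-3\eta,0\}^u$. By convexity, the expected fraction of $S_2$ that survives is at least
\[
\left(\frac{1-6q\ell\eta}{\lambda}-3\eta\right)^{u}
\ge\left(\frac{1-9q\ell\eta}{\lambda}\right)^{q}
=\frac{(1-\frac1{2q})^q}{\lambda^q}\ge\frac1{2\lambda^q}.
\]
Fix a sample that attains this bound. Replace $S$ by the survivors, add $x_1,\dots,x_u$ to $C_i$, and set $a_i=d$. This \emph{expensive} step preserves \eqref{eq:inv}, keeps at least a $1/(6\lambda^q)$ fraction of $S$, and makes $i$ small permanently.

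At the $j$th expensive step, at least $j-1$ of the at most $\ell$ tracked indices are small, so $1\le\lambda\le\ell-j+1$. The process therefore ends, with $|S|=1$, and
\[
|\Lead_q(T)|\le\eta^{-\ell(2d+1)}\prod_{j=1}^{\ell}6(\ell-j+1)^q\le\eta^{-2\ell(d+1)}(\ell!)^q.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:linear}
For any $\ell$-matchoid with weighted elements, a joint $k$-representative set for $X$ of size at most
\[
L_\ell(k-1)\le(\ell!)^{k-1}(2k\ell)^{\cO(\ell\sqrt k)}
\]
can be maintained deterministically in one pass. It contains a maximum-weight set among the feasible sets of size at most $k$.
\end{theorem}
\begin{proof}
Order the elements by decreasing weight, breaking ties by arrival, and let $R=\Lead_{k-1}(X)$. Let $B$ be feasible with $|B|\le k$, and let $b\in B$. The first element $e$ not blocked by $B-b$ lies in $R$ and is no later than $b$. Hence $B-b+e$ is feasible, has the same size as $B$, and is at least as heavy. Repeating this exchange moves any solution into $R$.

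In a stream, replace $R$ by $\Lead_{k-1}(R+e)$ when $e$ arrives. This is correct because, for each blocker, the new first unblocked element is either the old one or $e$.
\end{proof}

\section{Coverage Functions in the Value Oracle and Explicit Models}

\subsection{The idea of the algorithm}

Suppose that we want to replace an element $b$ of a solution $O$. Let $\pQ$ be the set of useful points covered by $O-b$, and let $p=z-|\pQ|$. The best replacement $e^*$ is compatible with $O-b$ and supplies the best set $\pA$ of at most $p$ points outside $\pQ$.

Color the points red and blue, and sort the elements by their $p$ best red points. If $\pA$ is red and $\pQ$ is blue, then $e^*$ is the first compatible element, so the procedure of the previous section selects it. Thus $e^*$ is selected by about a $1/\binom zp$ fraction of suitably biased colorings. We let the colorings vote and keep the elements with this many votes. Each coloring casts few votes, so few elements are kept, however many colorings we use.

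This rule is applied afresh to the stored elements after each arrival. In particular, points need no permanent names or colors. It suffices to know the stored set system up to isomorphism, and a value oracle provides this.

\subsection{The algorithm}

For $p\in[z]$ put $\pi_p=(p/z)^p(1-p/z)^{z-p}$, with $0^0=1$. The function $\theta^p(1-\theta)^{z-p}$ on $[0,1]$ is largest at $\theta=p/z$, and $p$ is a most likely value of a binomial variable with parameters $z$ and $p/z$. Hence
\begin{equation}\label{eq:pi}
\pi_p\ge2^{-z}\qquad\text{and}\qquad \binom zp\pi_p\ge\frac1{z+1}.
\end{equation}
The following routine derandomization is proved in Appendix~\ref{app:colorings}.

\begin{lemma}\label{lem:colorings}
For a set of at most $u$ points and $p\in[z]$, there is a nonempty multiset $\Omega_p$ of $2^{\cO(z)}u^2$ red--blue colorings with the following property. For all disjoint sets $\pA,\pQ$ of these points with $|\pA|\le p$ and $|\pQ|\le z-p$, at least $\pi_p|\Omega_p|/2$ of the colorings make $\pA$ red and $\pQ$ blue. The colorings can be enumerated in time $2^{\cO(z)}\poly(u)$ and space $u\poly(z,\log u)$.
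\end{lemma}

Algorithm~\ref{alg:main} is written for explicit sets $\pP(e)$ of size at most $z$. The proof of Theorem~\ref{thm:main} reduces both models to this case.

\begin{algorithm}[ht]
$R\gets\emptyset$\;
\lForEach{arriving element $e$}{$R\gets\Reduce(R+e)$}
\Return $R$\;
\smallskip
\myproc{$\Reduce(T)$}{
  \For{$p=1,\dots,z$}{
    Let $\Omega_p$ be given by Lemma~\ref{lem:colorings} for the points $\pP(T)$\;
    \ForEach{$\chi\in\Omega_p$}{
      Order $T$ by decreasing $w_p(\{\text{points of }\pP(e)\text{ red in }\chi\})$, breaking ties by arrival\;
      Give one $p$-vote to each element of $\Lead_{z-p}(T)$\;
    }
  }
  \Return the elements that have at least $\pi_p|\Omega_p|/2$ $p$-votes for some $p$\;
}
\caption{Streaming kernel for \textsc{Maximum $(\cM,z)$-Coverage}}
\label{alg:main}
\end{algorithm}

\subsection{Analysis}

Define
\[
N=2(z+1)\sum_{q=0}^{z-1}\binom zq L_\ell(q).
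\]

\begin{lemma}\label{lem:reduce}
Let $R=\Reduce(T)$. Then $|R|\le N$, and $\opt(R\cup Y)=\opt(T\cup Y)$ for every $Y\subseteq X\setminus T$.
\end{lemma}
\begin{proof}
At most $|\Omega_p|L_\ell(z-p)$ $p$-votes are cast, so at most $2L_\ell(z-p)/\pi_p$ elements reach the threshold for $p$. Summing over $p$ and using \eqref{eq:pi} gives $|R|\le N$.

Among the optimal feasible subsets of $T\cup Y$, choose $O$ with as few elements of $T\setminus R$ as possible and, subject to that, as small as possible. Let $\pZ\subseteq\pP(O)$ be a set of at most $z$ points of weight $\opt(T\cup Y)$. By minimality, each element of $O$ covers a point of $\pZ$ that no other element of $O$ covers.

Suppose that there is some $b\in O\cap(T\setminus R)$. Put $B=O-b$, $\pQ=\pZ\cap\pP(B)$ and $p=z-|\pQ|$. Then $p\ge1$ and $|B|\le|\pQ|=z-p$, so $B$ defines a $(z-p)$-blocker. It does not block $b$. Among the unblocked elements of $T$, let $e^*$ be the earliest arriving maximizer of
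\[
v(e)=w_p(\pP(e)\setminus\pQ).
\]
The set $\pZ\setminus\pQ$ consists of at most $p$ points of $\pP(b)$, so $v(e^*)\ge v(b)\ge w(\pZ\setminus\pQ)$. Hence $B+e^*$ is feasible and has value at least $w(\pQ)+v(e^*)\ge w(\pZ)$. We show that $e^*\in R$, which contradicts the choice of $O$.

Let $\pA\subseteq\pP(e^*)\setminus\pQ$ be a set of at most $p$ points of weight $v(e^*)$. Consider any $\chi\in\Omega_p$ that makes $\pA$ red and $\pQ\cap\pP(T)$ blue. The sorting key of each $e\in T$ under $\chi$ is at most $v(e)$, and the key of $e^*$ equals $v(e^*)$. Any other unblocked element with the same key also maximizes $v$, and so arrived after $e^*$. Thus $e^*$ is the first unblocked element, and $\chi$ gives it a $p$-vote. By Lemma~\ref{lem:colorings} there are at least $\pi_p|\Omega_p|/2$ such colorings, so $e^*\in R$.
\end{proof}

We now turn to the value oracle. A \emph{copy} of $R\subseteq X$ is a family of sets $(\pP'(e))_{e\in R}$ such that $\pP'(e)=\phi(\pP(e))$ for all $e\in R$, where $\phi$ is some injective map on $\pP(R)$. The algorithm need not know $\phi$.

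\begin{lemma}\label{lem:oracle}
Let $f$ be unweighted. Given a copy of $R$ and an element $e\notin R$, we can compute a copy of $R+e$ with at most $2(f(R)+1)$ value queries, all on subsets of $R+e$.
\end{lemma}
\begin{proof}
The \emph{type} of a point is the set of elements of $R$ that cover it. Let $\Sigma$ consist of $\emptyset$ and the types of the points of $\pP(R)$. We can read $\Sigma$ from the copy, and $|\Sigma|\le f(R)+1$. For $\tau\in\Sigma$, let $x_\tau$ be the number of points of $\pP(e)$ of type $\tau$. A point is missed by $R\setminus\sigma$ exactly when its type is contained in $\sigma$. Hence
\[
f((R\setminus\sigma)+e)-f(R\setminus\sigma)=\sum_{\tau\in\Sigma,\ \tau\subseteq\sigma}x_\tau\qquad(\sigma\in\Sigma).
\]
Taking these equations in order of increasing $|\sigma|$ determines every $x_\sigma$.

Let $\pP'(e)$ consist of $x_\emptyset$ new points and, for each nonempty $\tau\in\Sigma$, any $x_\tau$ points of type $\tau$ in the copy. Permuting points within a type fixes every set $\pP'(r)$ with $r\in R$. So $\phi$ can be adjusted within each type, and then extended to the new points, so that it maps $\pP(e)$ to $\pP'(e)$.
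\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\cM$ be an $\ell$-matchoid given by independence oracles. Let the objective be either an unweighted coverage function given by a value oracle, or a weighted coverage function given explicitly. There is a deterministic one-pass algorithm that computes a kernel for \textsc{Maximum $(\cM,z)$-Coverage} with at most $N$ elements, where
\[
N\le4z(z+1)(\ell^\ell+1)^{z-1}\qquad\text{and}\qquad N\le(\ell!+1)^z(2z\ell)^{\cO(\ell\sqrt z)}.
\]
It stores at most $N+1$ elements and $N\poly(z,\ell)$ words, where a word holds an identifier or a weight. Each arrival takes time $(2\ell)^{\cO(z\ell)}$, apart from reading the element, and $\cO(zN)$ value queries in the oracle model.
\end{theorem}
\begin{proof}
In the oracle model, if an element with $f(e)\ge z$ arrives, we output $\{e\}$. Otherwise all elements cover fewer than $z$ points. We then maintain a copy of the stored elements by Lemma~\ref{lem:oracle} and run $\Reduce$ on the copy. This is the same as running it on the true sets with their points renamed, so Lemma~\ref{lem:reduce} applies. Deleting the sets of the discarded elements leaves a copy of the new $R$.

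In the explicit model, we keep only $z$ heaviest points of each arriving element. This does not change any value $w_z(\pP(S))$. Indeed, fix a threshold $t$. Either no point of weight at least $t$ was dropped from an element of $S$, or $S$ still covers $z$ such points.

In both models, apply Lemma~\ref{lem:reduce} at each arrival, with $Y$ the rest of the stream. It follows that the output is a kernel of size at most $N$.

For $\ell=1$, Lemma~\ref{lem:search} gives $L_1(q)\le q+1\le z$, so $N\le2z(z+1)2^z$. This is the first bound. For $\ell\ge2$ it gives $L_\ell(q)\le2\ell^{q\ell}$, and the first bound follows from $\binom zq\le z\binom{z-1}q$ and the binomial theorem. The second bound follows from Theorem~\ref{thm:ladder} and $\sum_q\binom zq(\ell!)^q\le(\ell!+1)^z$.

A call to $\Reduce$ involves at most $N+1$ elements and $z(N+1)$ points. It runs the search of Lemma~\ref{lem:search} for $2^{\cO(z)}N^2$ colorings, one at a time, and keeps $z$ counters per element. The resource bounds follow.
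\end{proof}

Fix $\ell$. Then the time per arrival is $2^{\cO(z)}$, so we also obtain a polynomial-time offline kernelization: return $X$ if $n\le2^z$, and run the algorithm otherwise. Trying all subsets of at most $z$ kernel elements then solves the problem in $2^{\cO(z^2)}$ further steps. The same search on the value oracle kernel of~\cite{HW} takes $2^{\cO(z^3)}$ steps.

\section{Exponential Lower Bounds}

\subsection{Two matroids that single out an element}

We first show that sets with small $t$-wise intersections can be placed in hyperplanes of a matroid of small rank.

\begin{lemma}\label{lem:matroid}
Let $r\ge2t\ge2$. Let $A_1,\dots,A_m\subseteq E$ be such that any $t$ of them, with distinct indices, have at most $r-2t$ common elements. For $K\subseteq[m]$ put $A_K=\bigcap_{j\in K}A_j$, with $A_\emptyset=E$. Then
\[
\cI=\{I\subseteq E:\ |I\cap A_K|\le r-|K|\text{ whenever }|K|<t\}
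\]
is the family of independent sets of a matroid of rank at most $r$.
\end{lemma}
\begin{proof}
The family contains $\emptyset$ and is closed under subsets. Let $I\in\cI$. By hypothesis, the inequality $|I\cap A_K|\le r-|K|$ also holds when $t\le|K|\le2t$. Call $K$ \emph{tight} if $|K|<t$ and equality holds.

Let $K$ and $K'$ be tight. Since $A_{K\cup K'}=A_K\cap A_{K'}$ and $A_{K\cap K'}\supseteq A_K\cup A_{K'}$,
\begin{align*}
|I\cap A_{K\cap K'}|&\ge|I\cap A_K|+|I\cap A_{K'}|-|I\cap A_{K\cup K'}|\\
&\ge(r-|K|)+(r-|K'|)-(r-|K\cup K'|)=r-|K\cap K'|.
\end{align*}
So $K\cap K'$ is tight.

Now let $I'\in\cI$ with $|I'|>|I|$, and suppose that no element of $I'\setminus I$ can be added to $I$. Then each of these elements lies in $A_K$ for some tight $K$. The intersection $K_0$ of all tight sets is tight, and $I'\setminus I\subseteq A_{K_0}$. Hence
\[
|I'|=|I'\cap A_{K_0}|+|I'\setminus A_{K_0}|\le(r-|K_0|)+|I\setminus A_{K_0}|=|I|,
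\]
a contradiction.
\end{proof}

For the rest of this section, $a$ is a sufficiently large integer, $m=2^a$ and $h=10a$. Let $E$ be the disjoint union of $[m]$ and $[h]\times\{0,1\}$. For $y\in\{0,1\}^h$ put $D(y)=\{(i,y_i):i\in[h]\}$.

\begin{lemma}\label{lem:gadget}
There are distinct words $y^1,\dots,y^m\in\{0,1\}^h$ and matroids $N_1,N_2$ on $E$, of rank at most $h+1$, such that for all $j,j'\in[m]$,
\[
D(y^j)+j'\text{ is independent in both }N_1\text{ and }N_2\iff j=j'.
\]
\end{lemma}
\begin{proof}
Put $t=2a$, so that $h=5t$ and $m^2=2^t$. Choose the words uniformly at random. For each ordered pair $j\ne j'$ choose a uniform color $c(j,j')\in\{1,2\}$. All these choices are independent. Consider three bad events.
\begin{enumerate}
\item The color is constant on $K\times K'$ for some disjoint $t$-sets $K,K'\subseteq[m]$. This has probability at most $2\binom mt^22^{-t^2}\le2/(t!)^2$.
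\item Some $t$ of the words all agree in some $t$ positions. This has probability at most $m^t2^h2^{-t(t-1)}=2^{6t-t^2/2}$.
\item Two of the words agree in at least $4t$ positions. By Hoeffding's inequality, this has probability at most $m^2e^{-0.9t}=(2e^{-0.9})^t$.
\end{enumerate}
All three bounds tend to $0$, so we may fix a choice for which no bad event occurs.

For $c\in\{1,2\}$ define
\[
A^c_j=D(y^j)\cup\{j'\in[m]-j:\ c(j,j')=c\}.
\]
For fixed $c$, any $t$ of these sets share fewer than $t$ elements of $[m]$ and fewer than $t$ elements of $[h]\times\{0,1\}$. So Lemma~\ref{lem:matroid} applies with $r=h+1=5t+1$. Let $N_c$ be the resulting matroid.

If $j'\ne j$ and $c=c(j,j')$, then $D(y^j)+j'$ is a subset of $A^c_j$ of size $r$. It violates the constraint for $K=\{j\}$, and so it is dependent in $N_c$.

Now let $I=D(y^j)+j$, and fix $c$. We have $|I|=r$ and $|I\cap A^c_j|=r-1$, which settles $K=\emptyset$ and $K=\{j\}$. Any other $K$ with $|K|<t$ contains some $j'\ne j$. The words $y^j$ and $y^{j'}$ agree in at most $4t-1$ positions, so $|I\cap A^c_K|\le4t\le r-|K|$. Thus $I$ is independent in $N_c$.
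\end{proof}

To use several copies of these matroids, we take parallel extensions. The \emph{pullback} of a matroid along a map $\phi$ into its ground set is the matroid in which $S$ is independent when $\phi$ is injective on $S$ and $\phi(S)$ is independent.

\subsection{The streaming setting}

In the \textsc{Index} problem, Alice holds a subset of an $M$-element set and sends one message to Bob. Bob must decide whether his own element belongs to her subset. Any randomized protocol with error at most $1/3$ needs $\Omega(M)$ bits~\cite{KNR}.

In our reductions, the matroids and the coverage function are fixed on a universe known to both players, so either player can answer any oracle query. Alice streams some elements and sends the memory of the algorithm to Bob, who finishes the stream.

\begin{theorem}\label{thm:stream-lb}
Let $z$ be sufficiently large. Consider a one-pass algorithm that decides, with error at most $1/3$, whether some feasible set covers $z$ points.
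\begin{enumerate}
\item For $\ell=1$ it needs $\Omega(2^z/\sqrt z)$ bits.
\item For $\ell\ge2$ it needs $\Omega\bigl(2^{\lfloor\ell/2\rfloor\lfloor(z-1)/20\rfloor}\bigr)$ bits, even if $f(S)=|S|$ and $\cM$ is an intersection of $\ell$ matroids.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is a standard reduction. Alice streams a family of $\lfloor z/2\rfloor$-subsets of $[z]$. Bob holds one such set $\pA$ and streams its complement. A partition matroid allows one element from each player. All $z$ points can be covered exactly when $\pA$ is in Alice's family. This solves \textsc{Index} with $M=\binom z{\lfloor z/2\rfloor}$.

For the second part, put $g=\lfloor\ell/2\rfloor$ and $a=\lfloor(z-1)/20\rfloor$. By adding unconstrained elements to the stream, we may assume that $z=2h+1$. The universe consists of the \emph{special} elements $\mathbf j\in[m]^g$ and the \emph{helpers} $(c,i,\mathbf x)\in\{1,2\}\times[h]\times\{0,1\}^g$. We call $c$ the class of the helper.

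For $c\in\{1,2\}$ and $\nu\in[g]$, let $M_{c,\nu}$ be the pullback of $N_c$ along the map
\[
\mathbf j\mapsto j_\nu,\qquad(c,i,\mathbf x)\mapsto(i,x_\nu),
\]
with the helpers of the other class added as coloops. If $\ell$ is odd, we add a free matroid.

Alice streams a set of special elements. Bob holds $\mathbf j$ and streams the $2h$ helpers
\[
H(\mathbf j)=\bigl\{(c,i,(y^{j_1}_i,\dots,y^{j_g}_i)):\ c\in\{1,2\},\ i\in[h]\bigr\}.
\]
Consider a feasible subset of the stream with $x$ special elements. If $x=0$, its size is at most $2h$. If $x\ge1$, it has at most $h+1-x$ helpers of each class, so its size is at most $2h+2-x$. A feasible set of size $2h+1$ must therefore have the form $H(\mathbf j)+\mathbf j'$. By Lemma~\ref{lem:gadget}, this set is feasible exactly when $\mathbf j'=\mathbf j$. This solves \textsc{Index} with $M=m^g$.
\end{proof}

In the same construction, the only joint $(2h+1)$-representative set for $T=[m]^g$ is $T$ itself. Thus $L_\ell(q)\ge2^{\Omega(q\ell)}$ for $\ell\ge2$ and large $q$.

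\subsection{The offline setting}

An offline algorithm sees the whole instance, so we must also prevent it from finding the relevant special element. We use sparse paving matroids. Let $\mathcal C$ be a family of $r$-subsets of a set $W$, any two of which share at most $r-2$ elements. Then the subsets of $W$ of size at most $r$ that are not in $\mathcal C$ form a matroid. Indeed, an $(r-1)$-set has at most one extension in $\mathcal C$, which gives the augmentation property.

\begin{theorem}\label{thm:kernel-lb}
Fix $\ell\ge3$ and put $g=\lfloor\ell/3\rfloor$. Let $a$ be sufficiently large and let $k=70a+1$. There is a distribution on instances of unweighted $\ell$-matroid intersection, each with optimum $k$ and $n=\cO(2^{ga})$ elements, with the following property. If an algorithm makes at most $(10a)!$ independence queries and outputs at most $2^{ga}/4$ elements, then its output contains an optimal solution with probability at most $1/2$.

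In particular, since $(10a)!=n^{\Omega(\log\log n)}$, every polynomial-time algorithm that outputs a kernel with probability at least $2/3$ has kernel size $2^{\Omega(k\ell)}$.
\end{theorem}
\begin{proof}
We first construct three matroids $M_0,M_1,M_2$. Their ground set is the disjoint union of $[m]$, the grid $G=[h]\times[h]$, and
\[
V=\{v_{i,x}: i\in[h],\ x\in\mathbb Z_{12}\}.
\]
We view $V$ as $h$ cycles of length $12$. For $c\in\{0,1,2\}$ let $V_c=\{v_{i,x}:x\equiv c\pmod3\}$. The pairs $\{v_{i,x+1},v_{i,x+2}\}$ with $x\equiv c\pmod 3$ partition $V\setminus V_c$. Let $\Pi_c$ be the partition matroid on $V\setminus V_c$ that allows one element from each pair. Every edge of every cycle is a pair of some $\Pi_c$.

For $y\in\{0,1\}^h$ and a permutation $\rho$ of $[h]$, put
\[
C(y,\rho)=\{v_{i,x}\in V_0: x\equiv y_i\pmod2\}\cup\{(i,\rho(i)):i\in[h]\}\subseteq V_0\cup G.
\]
These sets have size $3h$. Changing a bit of $y$ replaces two elements, and distinct permutations differ in at least two places. So any two of the sets share at most $3h-2$ elements.

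The instance depends on a \emph{secret} $(j^*,\rho^*)$, where $j^*\in[m]$ and $\rho^*$ is a permutation of $[h]$.
\begin{itemize}
\item For $c\in\{1,2\}$, the matroid $M_c$ is the direct sum of four parts. The first is $\Pi_c$. The second is $N_c$ on $[m]\cup\{v_{i,c},v_{i,c+3}:i\in[h]\}$, where $v_{i,x}$ stands for $(i,x\bmod2)$. The third is the free matroid on the rest of $V_c$. The fourth allows one element of $G$ from each row if $c=1$, and from each column if $c=2$.
\item The matroid $M_0$ is the direct sum of $\Pi_0$, the uniform matroid of rank $1$ on $[m]$, and a sparse paving matroid of rank $3h$ on $V_0\cup G$. The family $\mathcal C$ of the latter consists of all sets $C(y,\rho)$ except $C(y^{j^*},\rho^*)$.
\end{itemize}

Partition the ground set into $k=1+h+6h$ \emph{slots}: the set $[m]$, the rows of $G$, and the pairs $\{v_{i,x},v_{i,x+1}\}$ with $x$ even. A feasible set has at most one element in each slot. So a feasible set of size $k$ consists of one $j\in[m]$, the graph of a permutation $\rho$, and six pairwise nonadjacent vertices from each cycle. In the $i$th cycle these six vertices form a parity class, say $y_i$. Independence in $M_0$ forces $(y,\rho)=(y^{j^*},\rho^*)$. Lemma~\ref{lem:gadget} then forces $j=j^*$. Conversely, this set is feasible. So there is a unique feasible set of size $k$, and it contains $j^*$.

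For general $\ell$, take $g$ such instances with independent uniform secrets. Replace each slot $\Lambda$ by $\Lambda^g$, and pull back the three matroids of the $\nu$th instance along the $\nu$th coordinate. Add free matroids to bring their number to $\ell$. The ground set has $m^g+h^{g+1}+6h2^g=\cO(2^{ga})$ elements. A set of size $k$ is feasible exactly when, for each $\nu$, its $\nu$th projection is the solution of the $\nu$th instance. Hence the optimum is again $k$, and the unique optimal solution contains a uniformly random element $\mathbf j^*$ of $[m]^g$.

By averaging, it suffices to consider a deterministic algorithm. Run it against the oracles in which \emph{all} sets $C(y,\rho)$ are dependent in every coordinate, stopping it if it exceeds either limit. Let $R$ be its output, or $\emptyset$ if it was stopped. This run does not depend on the secrets.

A query of this run has a different answer in the true instance only if it is put to the pullback of $M_0$ in some coordinate $\nu$, and its $\nu$th projection meets $V_0\cup G$ in exactly the set $C(y^{j^*},\rho^*)$ of that coordinate. There are $m\,h!$ equally likely values of this set. The run makes at most $h!$ queries, so with probability at least $1-1/m$ it coincides with the run on the true instance. The probability that the output contains $\mathbf j^*$ is therefore at most
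\[
\frac1m+\frac{|R|}{m^g}\le\frac1m+\frac14\le\frac12.\qedhere
\]
\end{proof}

\appendix

\section{Construction of the Colorings}\label{app:colorings}

We use the small-bias spaces of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP}. For every $M$ and $\epsilon\in(0,1)$, their powering construction gives a multiset of $\cO((M/\epsilon)^2)$ strings in $\{0,1\}^M$ with the following property. For any $j$ positions and any prescribed values, the fraction of strings taking these values is within $\epsilon$ of $2^{-j}$. The strings can be enumerated in time $\poly(M/\epsilon)$ with $\poly(\log(M/\epsilon))$ working space.

\begin{proof}[Proof of Lemma~\ref{lem:colorings}]
Write $p/z=\sum_{j\ge1}\theta_j2^{-j}$ with $\theta_j\in\{0,1\}$, and put $\Delta=8z$. Give each point its own string of bits. Color the point red if its string disagrees with $(\theta_j)$ somewhere and has a $0$ at the first disagreement. Color it blue otherwise. To find the colors of $\pA\cup\pQ$, go through these points in turn and read each string up to its first disagreement.

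Suppose first that the strings are infinite and uniformly random. Then the points are red independently with probability $p/z$, so $\pA$ is red and $\pQ$ is blue with probability at least $\pi_p$. Each bit read is a disagreement with probability $1/2$, independently. Let $\xi$ be binomial with parameters $\Delta$ and $1/2$. By Markov's inequality and \eqref{eq:pi}, the probability that more than $\Delta$ bits are read in total is at most
\[
\Pr[\xi\le z-1]\le2^{z-1}\,\mathbb E[2^{-\xi}]=2^{z-1}(3/4)^{8z}\le2^{-2z-1}\le\pi_p/4.
\]
Thus, with probability at least $3\pi_p/4$, the reading ends within $\Delta$ bits and finds the desired colors.

This event involves only the first $\Delta$ bits of each point. It is a disjoint union of at most $2^\Delta$ events, each of which prescribes the values of some bits. Now draw these bits from the small-bias space with $M=u\Delta$ and $\epsilon=2^{-\Delta-z-2}$. The probability of the event changes by at most $2^\Delta\epsilon\le\pi_p/4$, and so it remains at least $\pi_p/2$. The space has $2^{\cO(z)}u^2$ members, and we let $\Omega_p$ be the corresponding colorings.
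\end{proof}

\end{document}
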